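\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=22.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Or}{O}

\begin{document}

\title{Finiteness of cospectral symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 15A18, 15A72, 14D07, 32S30}

\begin{abstract}
We prove that a regular symmetric tensor of any dimension and any degree $d\geq 3$ is determined by its set of E-eigenvalues up to finitely many orthogonal equivalence classes. Regularity means only that the E-characteristic polynomial is not identically zero. Without it the statement fails, even for real tensors. The result comes from a finiteness theorem for polynomials in several variables with prescribed critical values, which we prove by Hodge theory. The same method shows that a regular tensor is determined, up to finitely many classes, by its moments on the unit sphere.
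\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^{n+1}$, with $n\geq1$, carry the bilinear form $\langle x,y\rangle=\sum x_iy_i$, and put $q(x)=\langle x,x\rangle$. We identify $\Sym^dV$ with the space of forms of degree $d$ in $x_1,\ldots,x_{n+1}$, on which the complex orthogonal group $\Or(V)$ acts. Throughout the paper $d\geq3$. The following notions go back to Lim and Qi \cite{Lim,Qi05,Qi07}.

\begin{dfn}
A number $\lambda\in\C$ is an \emph{E-eigenvalue} of $f\in\Sym^dV$ if some $x\in V$ satisfies
\begin{equation}\label{eq:eigen}
\frac1d\nabla f(x)=\lambda x,\qquad q(x)=1.
\end{equation}
The set of E-eigenvalues is denoted by $\Spec(f)$. The tensor $f$ is \emph{regular} if $\nabla f$ and $q$ have no common zero in $V\setminus\{0\}$.
\end{dfn}

By Euler's identity, \eqref{eq:eigen} gives $\lambda=f(x)$. Thus $\Spec(f)$ is the set of critical values of $f$ on the quadric $q=1$. It is finite, and Cartwright and Sturmfels \cite{CS} found its size for general $f$. Qi attached to $f$ a resultant $\psi_f(\lambda)$, the \emph{E-characteristic polynomial}. If $f$ is regular, the roots of $\psi_f$ are exactly the E-eigenvalues; otherwise $\psi_f$ is identically zero (see \cite[Theorem 4]{Qi07} and \cite[Section 3]{Sod}).

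The coefficients of $\psi_f$ are $\operatorname{SO}(V)$-invariants \cite{LQZ}. Sodomaco \cite{Sod} identified the leading one and expressed the product of the E-eigenvalues through two discriminants. This extends the formula for the determinant of a symmetric matrix. For matrices, however, the determinant is only one instance of a stronger fact. The eigenvalues determine a real symmetric matrix up to orthogonal equivalence, and a complex one up to finitely many classes, so they control \emph{every} orthogonal invariant. Our main result extends this finiteness to tensors.

\begin{thm*}
Let $n\geq1$, $d\geq3$, and let $\Lambda\subset\C$ be a finite set. The regular tensors $f\in\Sym^dV$ with $\Spec(f)\subseteq\Lambda$ form finitely many $\Or(V)$-orbits.

Moreover, the tensors whose E-characteristic polynomial is a non-zero scalar multiple of a given non-zero polynomial lie in at most $\bigl(2(n+1)(d-1)^n\bigr)^{\binom{n+d}{d}}$ orbits.
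\end{thm*}

There is no assumption beyond $\psi_f\neq0$. The eigenvalues may have arbitrary multiplicities, and these need not be known. The hypersurface $f=0$ may be singular. It may also be tangent to the isotropic quadric $q=0$, so that $\psi_f$ drops degree. Regularity itself cannot be omitted: in Section \ref{sec:examples} we give, for every $d\geq3$, a continuous family of real tensors that has constant spectrum and meets infinitely many orbits.

It follows that regular tensors have no non-trivial isospectral deformations, and that a regular tensor with algebraic E-eigenvalues is equivalent to one with algebraic coefficients (Corollary \ref{cor:consequences}).

We deduce the Main Theorem from a statement about inhomogeneous polynomials. In one variable, the polynomials of given degree with given critical values form finitely many classes under affine substitutions. This consequence of Riemann's existence theorem is the starting point of the theory of the Lyashko--Looijenga map \cite{Thom,Loo}. Let now $F=F_0+\cdots+F_d$ be a polynomial in $m\geq2$ variables, with $F_j$ homogeneous of degree $j$. We call $F$ \emph{smooth at infinity} if $\nabla F_d$ and $F_{d-1}$ have no common zero in $\C^m\setminus\{0\}$. This forces $F_d\neq0$, and it says that the projective closures of the fibres of $F$ have no singular point at infinity.

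\begin{thm}\label{thm:poly}
Let $m\geq2$, $d\geq3$, and let $E\subset\C$ be a finite set. Consider the polynomials of degree $d$ on $\C^m$ that are smooth at infinity, have at least one nondegenerate critical point, and have all their critical values in $E$. They form finitely many orbits under the affine group of $\C^m$.
\end{thm}

The remaining critical points may be arbitrarily degenerate, but the theorem is false if no nondegenerate one is required.

A real tensor usually has non-real E-eigenvalues, so it is natural to look also at real data, such as the distribution of its values on the unit sphere $S^n\subset\R^{n+1}$. Put $m_j(f)=\int_{S^n}f^j\,d\sigma$, where $\sigma$ is the uniform probability measure.

\begin{thm}\label{thm:moments}
The regular tensors $f\in\Sym^dV$ with a prescribed sequence of moments $(m_j(f))_{j\geq1}$ form finitely many $\Or(V)$-orbits.
\end{thm}

Inverse problems of this kind have been studied for Qi's other notion of eigenvalue, which is not orthogonally invariant. Ye and Hu \cite{YH} determined when a general spectrum can be realized. Galuppi, Gesmundo, Turatti and Venturello \cite{GGTV} conjectured that finitely many symmetric tensors share each characteristic polynomial, and proved this for binary forms and ternary cubics. Their argument shows that the spectral map has no base points. That route is closed for E-eigenvalues, since $\psi_f$ vanishes on all irregular tensors. In connection with Theorem \ref{thm:moments}, Assaad \cite{Ass} recovers the orbit of a polynomial from mixed moments at several correlated Gaussian vectors, which is more information than one distribution.

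Our proof belongs to the circle of rigidity theorems for families of varieties. Zhang \cite{Zha} treated Lefschetz pencils of Calabi--Yau manifolds, Viehweg and Zuo \cite{VZ} treated families of hypersurfaces, and Javanpeykar \cite{Jav} applied rigidity of Lefschetz pencils to fields of definition. The closest result is that of Sun, Yu and Zuo \cite{SYZ}. They show that a Calabi--Yau family is rigid if it has a suitable degenerate fibre all of whose singularities are mild, for instance nodes. A key point for them, as for us, is that the volume form has a non-zero period on a vanishing cycle.

We bring this mechanism to bear on tensors as follows. Adding a polynomial in $q$ to $f$ creates a nondegenerate critical point at the origin, and keeps the critical values under the control of $\Spec(f)$. Adding variables, as in the cyclic cover construction of \cite{CT}, then gives a smooth projective hypersurface whose extreme Hodge number is one. Along an isospectral family, the cycle vanishing at the origin has no monodromy, whatever the other singularities are. The theorem of the fixed part then forces the family to be trivial.

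Section \ref{sec:prelim} collects the facts we need on orbits and Hodge theory. Theorem \ref{thm:poly} is proved in Section \ref{sec:poly}. The Main Theorem, its consequences and Theorem \ref{thm:moments} are proved in Section \ref{sec:proof}. The examples in Section \ref{sec:examples} show the limits of the statements.

\section{Preliminaries}\label{sec:prelim}

By a \emph{curve} we mean a smooth irreducible affine algebraic curve over $\C$. Families over a curve are algebraic, and a dot denotes the derivative with respect to a local coordinate.

\begin{lmm}\label{lem:orbits}
Let a linear algebraic group with Lie algebra $\mathfrak g$ act linearly on a finite-dimensional vector space, and let $Y$ be an invariant constructible subset. Suppose that $\dot y_t\in\mathfrak g\cdot y_t$ for every family $(y_t)$ of points of $Y$ over a curve and every $t$. Then $Y$ is a finite union of orbits.
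\end{lmm}

\begin{proof}
We may assume that the group is connected. By induction on the dimension, $Y$ is a finite union of invariant, smooth, irreducible, locally closed subvarieties $Z$. Every non-zero tangent vector of $Z$ is tangent to a curve in $Z$, so $T_yZ=\mathfrak g\cdot y$ for all $y\in Z$. Every orbit in $Z$ is therefore open, and $Z$ is a single orbit.
\end{proof}

Let $G$ be a form of degree $d$ in $M\geq4$ variables $\xi_0,\ldots,\xi_{M-1}$, and assume that
\[
M=kd\quad\text{for an integer }k.
\]
We call $G$ \emph{smooth} if its partial derivatives have no common zero in $\mathbb P^{M-1}$. They generate the Jacobian ideal $J(G)$. For smooth $G$, let $X_G\subset\mathbb P^{M-1}$ be its zero set and let $H_G$ be the primitive part of $H^{M-2}(X_G,\C)$. Put
\[
\Omega=\sum_i(-1)^i\xi_i\,d\xi_0\wedge\cdots\wedge\widehat{d\xi_i}\wedge\cdots\wedge d\xi_{M-1},
\qquad
\omega_G=\res\frac{\Omega}{G^k}\in H_G.
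\]
The residue is defined by $\int_\delta\res\eta=\frac1{2\pi i}\int_{\tau(\delta)}\eta$, where $\tau(\delta)$ is the tube around a cycle $\delta$ of $X_G$. We use the following case of Griffiths' description of $H_G$ (see \cite{Gri} and \cite[Chapter 6]{Voi}).

\begin{thm}[Griffiths]\label{thm:griffiths}
Let $G$ be smooth and put $\ell=M-1-k$.
\begin{itemize}
\item[$i)$] The Hodge component $H_G^{\ell,k-1}$ is a line, spanned by $\omega_G$.
\item[$ii)$] For a form $C$ of degree $d$, the class $\res(C\Omega/G^{k+1})$ lies in this line if and only if $C\in J(G)$.
\item[$iii)$] For a family $G_t$ of smooth forms, the Gauss--Manin derivative of $\omega_{G_t}$ is $-k\res(\dot G_t\Omega/G_t^{k+1})$.
\end{itemize}
\end{thm}

In a family of smooth forms, the spaces $H_G$ make up a polarized variation of Hodge structure. For the next statement see \cite[Section 4.1]{Del71}, \cite[Theorem 7.22]{Sch} and \cite[Proposition 1.13]{Del87}. Part $ii)$ is needed only for Theorem \ref{thm:moments}.

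\begin{thm}[Deligne, Schmid]\label{thm:fixed}
Let $\mathbb H$ be the complexification of a polarized integral variation of Hodge structure on a smooth connected quasi-projective variety.
\begin{itemize}
\item[$i)$] The Hodge components of a global flat section of $\mathbb H$ are flat.
\item[$ii)$] $\mathbb H$ is a direct sum of complex subvariations of Hodge structure whose underlying local systems are irreducible.
\end{itemize}
\end{thm}

\begin{lmm}\label{lem:invariant}
Let $(G_t)$ be a family of smooth forms of degree $d$ in $M=kd$ variables over a curve $T$, and let $t_0\in T$. Suppose that a class $\delta\in H_{M-2}(X_{G_{t_0}},\mathbb Z)$ is invariant under $\pi_1(T,t_0)$ and that $\int_\delta\omega_{G_{t_0}}\neq0$. Then $\dot G_t\in J(G_t)$ for all $t$.
\end{lmm}

\begin{proof}
The cup product is nondegenerate on primitive cohomology, so integration over $\delta$ is given by pairing with a global flat section $\eta$ of $(H_{G_t})_{t\in T}$. Since $\omega_{G_{t_0}}$ has type $(\ell,k-1)$ and pairs non-trivially with $\eta$, the component $\eta^{k-1,\ell}$ is non-zero at $t_0$. By Theorem \ref{thm:fixed}\,$i)$ it is flat, hence nowhere zero.

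The complex conjugate of $\eta^{k-1,\ell}$ is then a flat section spanning the line $H_{G_t}^{\ell,k-1}=\C\,\omega_{G_t}$. So the derivative of $\omega_{G_t}$ lies in this line. Parts $ii)$ and $iii)$ of Theorem \ref{thm:griffiths} give the claim.
\end{proof}

\section{Polynomials with prescribed critical values}\label{sec:poly}

In this section $x=(x_1,\ldots,x_m)$ with $m\geq2$, and $q(x)=\sum x_i^2$. Let $\cP$ be the set of polynomials
\[
F=q+F_3+\cdots+F_d
\]
that are smooth at infinity. For a finite set $E\subset\C$, let $\cP(E)\subseteq\cP$ consist of those whose critical values lie in $E$. This set is $\Or(m,\C)$-invariant, and it is constructible by Chevalley's theorem. For a polynomial $R$ of degree at most $d$ we write $R^h=x_0^dR(x/x_0)$.

Fix $s\geq4$ such that $M\coloneqq m+s+1$ is a multiple of $d$, say $M=kd$. In new variables $y=(y_1,\ldots,y_s)$ put
\[
p(y)=\sum_{i<j}y_iy_j,\qquad g(y)=p(y)+\sum_jy_j^d.
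\]
The quadratic form $p$ is nondegenerate, since its Hessian has eigenvalues $s-1$ and $-1$. For $F\in\cP$ and $u\in\C$ define $P_F(x,y)=F(x)+g(y)$, and let
\begin{equation}\label{eq:G}
G_{F,u}=F^h(x_0,x)+x_0^{d-2}p(y)+\sum_jy_j^d-u\,x_0^d
\end{equation}
be the homogenization of $P_F-u$. It is a form of degree $d$ in $M$ variables. Let $E_g$ be the set of critical values of $g$, which is finite as for any polynomial.

\begin{lmm}\label{lem:smooth}
If $F\in\cP(E)$ and $u\notin E+E_g$, then $G_{F,u}$ is smooth.
\end{lmm}

\begin{proof}
A singular point with $x_0=1$ is a critical point of $P_F$ with value $u$, and this would give $u\in E+E_g$. At a singular point with $x_0=0$, the derivatives in $y$ give $y=0$. The derivatives in $x$ and $x_0$ then give $\nabla F_d(x)=0$ and $F_{d-1}(x)=0$. Hence $x=0$, which is impossible.
\end{proof}

The mixed terms of $p$ allow us to recover the hyperplane $x_0=0$ from $G_{F,u}$, to first order.

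\begin{lmm}\label{lem:extract}
Let $F\in\cP$ and $u\in\C$, and let $R=R_3+\cdots+R_d$ be a polynomial in $x$. If $R^h\in J(G_{F,u})$, then $R=\langle Ax,\nabla F\rangle$ for a skew-symmetric matrix $A$.
\end{lmm}

\begin{proof}
There are linear forms $a_0,\ldots,a_m,b_1,\ldots,b_s$ in $(x_0,x,y)$ such that
\begin{equation}\label{eq:syz}
\begin{split}
R^h={}&\sum_{i=1}^m a_i\frac{\partial F^h}{\partial x_i}
+a_0\Bigl(\frac{\partial F^h}{\partial x_0}-d\,u\,x_0^{d-1}+(d-2)x_0^{d-3}p\Bigr)\\
&+\sum_{j=1}^s b_j\Bigl(x_0^{d-2}\frac{\partial p}{\partial y_j}+d\,y_j^{d-1}\Bigr).
\end{split}
\end{equation}
Write $a_0=a_0'+\sum\alpha_iy_i$ and $b_j=b_j'+\sum\beta_{ji}y_i$, where $a_0'$ and $b_j'$ do not involve $y$. We view \eqref{eq:syz} as an identity of polynomials in $y$ whose left-hand side is constant.

For distinct $i,j,l$, the coefficient of $y_iy_jy_l$ on the right is $(d-2)x_0^{d-3}(\alpha_i+\alpha_j+\alpha_l)$. All these sums vanish and $s\geq4$, so every $\alpha_i$ is zero.

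The part of degree $d$ in $y$ is now $d\sum_{i,j}\beta_{ji}y_iy_j^{d-1}$. Its monomials are distinct because $d\geq3$, so every $\beta_{ji}$ is zero.

The coefficient of $y_1y_2$ is then $(d-2)x_0^{d-3}a_0'$, so $a_0=0$.

Setting $y=0$ and $x_0=1$ in \eqref{eq:syz} gives $R=\langle Ax+v,\nabla F\rangle$ for a matrix $A$ and a vector $v$. We have $\nabla F=2x+(\text{terms of degree}\geq2)$, and $R$ vanishes to order three at the origin. The terms of degree one give $v=0$. Those of degree two then give $\langle Ax,x\rangle=0$.
\end{proof}

Next we construct the vanishing cycle. By a linear change of the variables $y$ alone, choose coordinates $w=(w_1,\ldots,w_{M-1})$ in which
\[
\kappa\coloneqq q(x)+p(y)=\sum w_i^2 .
\]
We use $(x_0,w)$ as homogeneous coordinates, so that $\Omega=dw\coloneqq dw_1\wedge\cdots\wedge dw_{M-1}$ on the chart $x_0=1$.

By Taylor's formula, $P_F(w)=\langle S_F(w)w,w\rangle$ with
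\[
S_F(w)=\int_0^1(1-r)\operatorname{Hess}P_F(rw)\,dr.
\]
The matrix $S_F(w)$ is symmetric, and $S_F(0)$ is the identity. Using the principal square root, put $v=S_F(w)^{1/2}w$. These are holomorphic coordinates near the origin in which $P_F=\sum v_i^2$. Let $w=\Phi_F(v)$ be the inverse map.

When $F$ ranges over a compact set $K\subset\cP$, the maps $\Phi_F$ are defined on a common ball and depend continuously on $F$. Hence there is $u_K>0$ such that the oriented spheres
\begin{equation}\label{eq:cycle}
\delta_F(u)=\Phi_F\bigl(\{v\in\R^{M-1}:|v|^2=u\}\bigr)\subset\{P_F=u\}
\end{equation}
are defined and vary continuously for $(F,u)\in K\times(0,u_K]$.

Write $\Phi_F^*dw=\rho_F(v)\,dv$, so that $\rho_F(0)=1$. The Gelfand--Leray integral over $\delta_F(u)$ (see \cite[Chapter 10]{AGV}) is
\begin{equation}\label{eq:I}
I_F(u)\coloneqq\int_{\delta_F(u)}\frac{dw}{dP_F}
=\frac12u^{\frac{M-3}2}\int_{S^{M-2}}\rho_F(\sqrt u\,\theta)\,d\theta
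=u^{\frac{M-3}2}\sum_{j\geq0}\gamma_j(F)u^j.
\end{equation}
The series converges for small $u$, and $\gamma_0(F)\neq0$.

\begin{lmm}\label{lem:period}
Let $F\in K$ and $0<u<u_K$. If $G_{F,u}$ is smooth, then
\[
\int_{\delta_F(u)}\omega_{G_{F,u}}=\frac1{(k-1)!}\,I_F^{(k-1)}(u).
\]
For fixed $F$, the right-hand side is non-zero for all sufficiently small $u>0$.
\end{lmm}

\begin{proof}
Let $\tau$ be a tube around $\delta_F(u)$. For $u'$ close to $u$, the residue formula gives
\[
\int_\tau\frac{dw}{P_F-u'}=2\pi i\,I_F(u').
\]
Differentiating $k-1$ times at $u'=u$ proves the formula. Since $M\geq3k$, we have $(M-3)/2\geq k-1$. So the leading term of \eqref{eq:I} survives $k-1$ differentiations.
\end{proof}

\begin{prop}\label{prop:normalized}
For every finite set $E$, the set $\cP(E)$ is a finite union of $\Or(m,\C)$-orbits.
\end{prop}

\begin{proof}
Let $t\mapsto F(t)$ be a family in $\cP(E)$ over a curve $T$, and let $t_0\in T$. Choose finitely many loops generating $\pi_1(T,t_0)$, and let $K\subset\cP$ be a compact set containing $F(t_0)$ and the images of these loops. By Lemmas \ref{lem:smooth} and \ref{lem:period}, we can pick $u\in(0,u_K)$ outside the finite set $E+E_g$ such that
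\[
\int_{\delta_{F(t_0)}(u)}\omega_{G_{F(t_0),u}}\neq0.
\]

By Lemma \ref{lem:smooth}, the form $G_t\coloneqq G_{F(t),u}$ is smooth for \emph{every} $t\in T$. This is where we use that the critical values stay in $E$.

Along each of the chosen loops, the cycles $\delta_{F(t)}(u)\subset X_{G_t}$ vary continuously, so their homology classes are related by parallel transport. By \eqref{eq:cycle} they return to the same oriented cycle. The class of $\delta_{F(t_0)}(u)$ is therefore invariant under $\pi_1(T,t_0)$.

Lemma \ref{lem:invariant} gives $\dot F(t)^h=\dot G_t\in J(G_t)$. The polynomial $\dot F(t)$ has no terms of degree less than three, so Lemma \ref{lem:extract} shows that it lies in $\mathfrak{so}(m,\C)\cdot F(t)$. Lemma \ref{lem:orbits} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $F$ be as in the statement, with a nondegenerate critical point of value $e\in E$. An affine change of coordinates moves this point to the origin and turns the quadratic part of $F$ into $q$. It preserves smoothness at infinity, so afterwards $F-e\in\cP(E-e)$. There are finitely many choices of $e$, and Proposition \ref{prop:normalized} applies to each.
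\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We apply Section \ref{sec:poly} with $m=n+1$. For a finite set $\Lambda$, let $Y_\Lambda$ be the set of regular tensors with $\Spec(f)\subseteq\Lambda$. Choose $c\neq0$ with $-c\notin\Lambda$, and put
\begin{equation}\label{eq:phi}
\varphi(z)=\begin{cases}z&\text{if }d=3,\\ z+c\,z^{\lfloor d/2\rfloor}&\text{if }d\geq4.\end{cases}
\end{equation}

\begin{lmm}\label{lem:reduction}
There is a finite set $E$ such that $f+\varphi(q)\in\cP(E)$ for every $f\in Y_\Lambda$.
\end{lmm}

\begin{proof}
The polynomial $F=f+\varphi(q)$ equals $q$ plus terms of degrees $3,\ldots,d$. We first check that it is smooth at infinity.

If $d$ is odd, then $F_d=f$, and $F_{d-1}$ is a non-zero multiple of $q^{(d-1)/2}$. The condition is then exactly the regularity of $f$.

If $d$ is even, then $d\geq4$ and $\nabla F_d=\nabla f+cd\,q^{d/2-1}x$. Suppose that this vanishes at some $x\neq0$. If $q(x)=0$, then $\nabla f(x)=0$, contrary to regularity. If $q(x)\neq0$, we rescale $x$ so that $q(x)=1$ and find $-c\in\Spec(f)$, contrary to the choice of $c$. Thus $F\in\cP$ in both cases.

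Now let $x$ be a critical point of $F$, so that $\nabla f(x)=-2\varphi'(q(x))\,x$. If $q(x)=0$, Euler's identity gives $f(x)=0$, and hence $F(x)=0$. Otherwise write $x=r\xi$ with $r\neq0$ and $q(\xi)=1$. Then $\xi$ satisfies \eqref{eq:eigen} for some $\lambda\in\Lambda$, and
\[
d\lambda r^{d-1}+2r\varphi'(r^2)=0,\qquad F(x)=\lambda r^d+\varphi(r^2).
\]
So $F(x)$ is a critical value of the one-variable polynomial $r\mapsto\lambda r^d+\varphi(r^2)$. We let $E$ consist of $0$ and the critical values of these polynomials, for $\lambda\in\Lambda$.
\end{proof}

\begin{lmm}\label{lem:stab}
The orbit of a regular tensor has dimension $\binom{n+1}2$, and it is closed in the set of regular tensors.
\end{lmm}

\begin{proof}
Let $f$ be regular, and let $A$ be skew-symmetric with $\langle Ax,\nabla f\rangle=0$. Take $\Lambda=\Spec(f)$ and $F=f+\varphi(q)$. By Lemmas \ref{lem:reduction} and \ref{lem:smooth}, the form $G=G_{F,u}$ is smooth for some $u$. Since $\langle Ax,\nabla q\rangle=0$, we have $\langle Ax,\nabla_xG\rangle=0$.

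The partial derivatives of $G$ are a regular sequence of forms of degree $d-1\geq2$, so they have no non-zero linear syzygy. Hence $A=0$, and the stabilizer of $f$ is finite. The boundary of an orbit consists of orbits of smaller dimension, so it contains no regular tensor.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lem:reduction}, the map $f\mapsto f+\varphi(q)$ is an $\Or(V)$-equivariant injection of $Y_\Lambda$ into $\cP(E)$. The first assertion follows from Proposition \ref{prop:normalized}.

Now fix a polynomial $\psi\neq0$ and let $Z=\{f\in\Sym^dV:\psi_f\in\C\psi\}$. The coefficients of $\psi_f$ are $\operatorname{SO}(V)$-invariant polynomials in $f$ of degree at most $D=2(n+1)(d-1)^n$, by \cite[Theorem 3.3 and Proposition 3.6]{LQZ}. So $Z$ is $\operatorname{SO}(V)$-invariant and is cut out by equations of degree at most $D$. By B\'ezout's inequality it has at most $D^{\binom{n+d}d}$ irreducible components.

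The open subset of $Z$ where $\psi_f\neq0$ consists of regular tensors whose spectrum is the set of roots of $\psi$. By the first assertion and Lemma \ref{lem:stab}, it is a finite union of $\operatorname{SO}(V)$-orbits of equal dimension. The closures of these orbits are distinct components of $Z$, and the bound follows.
\end{proof}

\begin{cor}\label{cor:consequences}
The following statements hold for all $n\geq1$ and $d\geq3$.
\begin{itemize}
\item[$i)$] A continuous path of regular tensors with constant spectrum lies in one orbit.
\item[$ii)$] The real regular tensors with a given spectrum form finitely many $\Or(n+1,\R)$-orbits. Only finitely many of these tensors have integer coefficients.
\item[$iii)$] Let $L\subseteq\C$ be an algebraically closed field. A regular tensor is orthogonally equivalent to one with coefficients in $L$ if and only if all its E-eigenvalues lie in $L$.
\item[$iv)$] The regular tensors with at most $r$ distinct E-eigenvalues form a constructible set of dimension at most $r+\binom{n+1}2$.
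\end{itemize}
\end{cor}

\begin{proof}
By the Main Theorem and Lemma \ref{lem:stab}, each orbit in $Y_\Lambda$ is both open and closed in $Y_\Lambda$ for the Zariski topology. This gives $i)$.

The group $\Or(n+1,\R)$ is compact, so its invariant polynomials separate its orbits on real tensors. It is Zariski dense in $\Or(V)$, so these polynomials are constant on complex orbits. Thus a complex orbit contains at most one real orbit. Real orbits are compact, and $ii)$ follows.

If $\Lambda=\Spec(f)\subset L$, then the constructible set $Y_\Lambda$ is defined over $L$. Its $L$-points are dense, so they meet the orbit of $f$. Conversely, the spectrum of a tensor defined over $L$ is a finite set defined over $L$. This proves $iii)$.

For $iv)$, consider the constructible set of tuples $(f,\lambda_1,\ldots,\lambda_r)$ with $f\in Y_{\{\lambda_1,\ldots,\lambda_r\}}$. The fibres of its projection to $\C^r$ have dimension at most $\binom{n+1}2$, and its image in $\Sym^dV$ is the set in question.
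\end{proof}

For the moments we do not know in advance that the critical values are fixed. We use irreducibility in place of the invariant cycle.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The moments are invariant polynomials, so the set under consideration is invariant and locally closed. Let $(f_t)$ be a family in it over a curve $T$, and let $t_0\in T$. By Lemma \ref{lem:orbits}, it suffices to show that $\dot f_{t_0}\in\mathfrak{so}(V)\cdot f_{t_0}$.

Define $\varphi$ by \eqref{eq:phi} with $\Lambda=\Spec(f_{t_0})$, and put $F(t)=f_t+\varphi(q)$. After shrinking $T$ around $t_0$, we may assume that all $F(t)$ lie in $\cP$ and that $T$ has a nowhere vanishing vector field $\partial_t$.

We claim that the coefficients $\gamma_j(F(t))$ in \eqref{eq:I} do not depend on $t$. For every polynomial $P=\kappa+(\text{terms of degree}\geq3)$, the construction leading to \eqref{eq:I} gives numbers $\gamma_j$, and there is an identity of formal series in $\varepsilon^{1/2}$:
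\begin{equation}\label{eq:laplace}
\sum_{j\geq0}\gamma_j\,\Gamma\Bigl(j+\frac{M-1}2\Bigr)\varepsilon^{j+\frac{M-1}2}
=\sum_{l\geq0}\frac{(-1)^l}{l!\,\varepsilon^l}\int_{\R^{M-1}}(P-\kappa)^le^{-\kappa/\varepsilon}\,dw.
\end{equation}
Indeed, for real $P$ both sides are the Laplace expansion, as $\varepsilon\to0^+$, of the integral of $e^{-P/\varepsilon}$ over a small real neighbourhood of the origin. Each coefficient on either side is a polynomial in the coefficients of $P$, so the identity holds for complex $P$ as well.

For $P=P_{F(t)}$, the right-hand side of \eqref{eq:laplace} depends on $t$ only through the integrals $\int_{\R^{n+1}}f_t^aq^be^{-q/\varepsilon}dx$. In polar coordinates, each of these is $m_a(f_t)$ times a factor independent of $t$. This proves the claim.

Let $B\subseteq T\times\C$ be the Zariski open set where $G_{F(t),u}$ is smooth, and let $\omega$ be the section $\omega_{G_{F(t),u}}$ over $B$. Choose $u_0>0$ so small that $(t_0,u_0)\in B$ and that the period in Lemma \ref{lem:period} is non-zero there. Near this point, the cycles \eqref{eq:cycle} extend to a flat family of classes $\delta$. By the claim and Lemma \ref{lem:period}, the holomorphic function $\int_\delta\omega$ is independent of $t$. Writing $\omega'$ for the Gauss--Manin derivative of $\omega$ along $\partial_t$, we get $\int_\delta\omega'=0$ near $(t_0,u_0)$. Since $B$ is connected, analytic continuation shows that $\omega'(t_0,u_0)$ is annihilated by every monodromy translate of $\delta$.

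Decompose the variation over $B$ as in Theorem \ref{thm:fixed}\,$ii)$. The Hodge component spanned by $\omega$ has rank one, so it lies in a single irreducible summand $\mathbb W$. Both $\omega$ and $\omega'$ take values in $\mathbb W$. In the fibre of $\mathbb W$ at $(t_0,u_0)$, the vectors annihilated by all translates of $\delta$ form a monodromy invariant subspace. This subspace does not contain $\omega$, so it is zero. Therefore $\omega'(t_0,u_0)=0$.

Theorem \ref{thm:griffiths} now gives $\dot f_{t_0}\in J(G_{F(t_0),u_0})$. By Lemma \ref{lem:extract} there is a skew-symmetric $A$ with
\[
\dot f_{t_0}=\langle Ax,\nabla F(t_0)\rangle=\langle Ax,\nabla f_{t_0}\rangle.\qedhere
\]
\end{proof}

\section{Examples of cospectral tensors and polynomials}\label{sec:examples}

\subsection{Two binary quartics}
The spectrum need not determine a single orbit. Consider
\[
x_1^4+x_2^4\qquad\text{and}\qquad(x_1^2+x_2^2)\bigl(x_1^2+\tfrac12x_2^2\bigr).
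\]
Both forms are regular. At $(\cos\theta,\sin\theta)$, with $\theta\in\C$, they take the values $\frac34+\frac14\cos4\theta$ and $\frac34+\frac14\cos2\theta$. So both have spectrum $\{\frac12,1\}$. They are inequivalent, because only the second is divisible by $q$.

\subsection{An isospectral family of real irregular tensors}
This example is built from a classical family of orthogonal multiplications (see \cite{Par}). Let $n\geq8$. Among the coordinates of $V$, single out disjoint blocks $a\in\C^2$, $b\in\C^2$, $z\in\C^4$ and $\zeta\in\C$. For $\theta\in[0,\pi/2]$ put
\[
\mu_\theta(a,b)=\bigl((a_1b_1-a_2b_2)\cos\theta,\ (a_1b_2+a_2b_1)\cos\theta,\ (a_1b_1+a_2b_2)\sin\theta,\ (a_2b_1-a_1b_2)\sin\theta\bigr),
\]
so that $q(\mu_\theta(a,b))=q(a)q(b)$. Define
\[
f_\theta=\zeta^{d-3}\langle\mu_\theta(a,b),z\rangle.
\]
The gradient of $f_\theta$ vanishes on the plane of the variables $a$. Hence $f_\theta$ is irregular and $0\in\Spec(f_\theta)$.

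Suppose that \eqref{eq:eigen} holds with $\lambda\neq0$. Euler's identity in each block gives $q(a)=q(b)=q(z)=1/d$ and $\zeta^2=(d-3)/d$. Applying $q$ to the equation $\zeta^{d-3}\mu_\theta(a,b)=d\lambda z$, we find $\lambda^2=(d-3)^{d-3}/d^d$, where $0^0=1$. Both signs occur, as the maximum and the minimum of $f_\theta$ on the real sphere. Thus for every $\theta$
\[
\Spec(f_\theta)=\Bigl\{0,\ \pm\sqrt{(d-3)^{d-3}/d^d}\Bigr\}.
\]
The moments are also independent of $\theta$, because for fixed real $a$ and $b$ a rotation of $\R^4$ takes $\mu_\theta(a,b)$ to $\mu_0(a,b)$.

To distinguish the orbits, consider the Gram matrix of the first partial derivatives of $f_\theta$ for the bilinear form induced by $\langle\cdot,\cdot\rangle$ on $\Sym^{d-1}V$. Its eigenvalues depend only on the orbit. Distinct monomials are orthogonal for this form, and the four monomials $\zeta^{d-3}a_ib_j$ have equal norm. It follows that $\partial f_\theta/\partial z_1$ is orthogonal to all the other partial derivatives. So the matrix has an eigenvalue $\nu\cos^2\theta$, with $\nu>0$ independent of $\theta$. Each orbit therefore contains at most $n+1$ members of the family. Both the Main Theorem and Theorem \ref{thm:moments} fail without regularity.

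\subsection{Polynomials without a nondegenerate critical point}
Sums in disjoint sets of variables are a standard source of non-rigid families \cite{VZ}. For $t^3\neq-27$, the polynomial
\[
x_1^3+x_2^3+x_3^3+t\,x_1x_2x_3+x_4^3-3x_4
\]
is smooth at infinity. Its critical points are $(0,0,0,\pm1)$, with values $\mp2$. At each of them, the cubic term restricted to the kernel of the Hessian defines the plane curve $x_1^3+x_2^3+x_3^3+t\,x_1x_2x_3=0$. The $j$-invariant of this curve varies with $t$, so the family meets infinitely many affine classes. The hypothesis of a nondegenerate critical point in Theorem \ref{thm:poly} therefore cannot be dropped.

\end{document}
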